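\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{A sharp Ahlfors--Weill theorem for $G$-opers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every complex simple Lie group $G$ of adjoint type, we find the optimal bounds on the quadratic and top differentials of a $G$-oper which, when the other differentials vanish, force its holonomy to be $\Delta$-Anosov. This gives the sharp Ahlfors--Weill constant for cyclic opers. For classical groups we find the optimal bounds on all the differentials for the projective Anosov property. These results settle the $\Delta$-Anosov problem for all opers when $G$ has rank two or is $PGL_4(\CC)$. For arbitrary $G$ we give an explicit Anosov neighborhood of the Fuchsian oper that is independent of the Riemann surface, answering a question of Lema.
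\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Ahlfors--Weill Theorem}

Let $X$ be a closed Riemann surface of genus at least two. As in \cite{Lema}, we give $X$ its hyperbolic metric of curvature $-2$. We write $\norm{\alpha}$ for the pointwise norm of a holomorphic differential and $\norm{\alpha}_\infty$ for its maximum. Quadratic differentials parametrize the complex projective structures on $X$, with zero corresponding to the Fuchsian one.

\begin{thm}[\cite{AW}]
If $\alpha\in H^0(X,K^2)$ satisfies $\norm{\alpha}_\infty<1$, then the associated projective structure has quasi-Fuchsian holonomy.
\end{thm}

In curvature $-1$ the bound is the familiar $\frac12$. It is the constant in Nehari's univalence criterion \cite{Nehari}, which Hille showed to be optimal using an Euler differential equation \cite{Hille}. This article is about the optimal bounds in higher rank.

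\subsection{Opers and earlier work}

Let $G$ be a complex simple Lie group of adjoint type, with Lie algebra $\g$, rank $l\geq 2$ and exponents $m_1\leq\dots\leq m_l$. Fix a principal triple $(e,h,f)$ and normalized highest weight vectors $e_{m_1}=e,e_{m_2},\dots,e_{m_l}$ (Section \ref{sec:notation}). These identify the $G$-opers on $X$ with tuples $\vec\alpha\in\bigoplus_i H^0(X,K^{m_i+1})$, see \cite{BD} and \cite[Section 3.4]{Lema}. An oper is \emph{cyclic} if only $\alpha_l$ is non-zero. It is \emph{quasi-Hitchin} if it is joined to the Fuchsian oper $\vec\alpha=0$ through opers with $\Delta$-Anosov holonomy.

Lema \cite[Theorems 1.5 and 1.6]{Lema} gave sufficient conditions for an oper to be quasi-Hitchin, by constructing Epstein--Poincar\'e surfaces and applying Davalo's theory of nearly geodesic immersions \cite{Davalo}. The conditions involve both $\norm{\alpha_i}$ and $\norm{\nabla\alpha_i}$. He did not expect them to be sharp, and he asked for a neighborhood that is uniform over Teichm\"uller space \cite[Question 1.8]{Lema}. We know of no later criterion for opers; the recent work \cite{BDL} concerns cyclic Higgs bundles. In the classical literature, Nehari's criterion was extended to the equation $y^{(2m)}+py=0$ by Hadass, Kim and Lavie \cite{Hadass,Kim,Lavie}. They exclude solutions with two zeros of order $m$, a condition related to the middle simple root only.

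\subsection{Main results and Open Questions}

For $a\in\CC^l$, put
\[
A(a)=f+e+\sum_{i=1}^l a_ie_{m_i}\in\g .
\]
These elements describe the opers on the hyperbolic plane that are invariant under translation along a geodesic, which generalize Euler's equation. Let $\lambda$ denote the Jordan projection, and for $Y\in\g$ write $\lambda(Y)=\lambda(\exp Y)$.

\begin{defi}
A polyradius $r\in[0,\infty)^l$ satisfies the \emph{Euler condition} for $\Theta\subset\Delta$ if $\beta(\lambda(A(a)))>0$ whenever $\beta\in\Theta$ and $|a_i|\leq r_i$ for all $i$.
\end{defi}

Up to the boundary, this condition is necessary for all opers with $\norm{\alpha_i}_\infty\leq r_i$ to be $\Theta$-Anosov, even in a fixed genus (Proposition \ref{prop:necessary}). Our sharp results say that it is sufficient in several cases. Let $d=m_l+1$ be the Coxeter number, and define
\[
R(\g)=\min\{|z| : z\in\CC,\ f+e+ze_{m_l}\text{ is not semisimple}\}.
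\]

\begin{thm}\label{thm:A}
Suppose that $\alpha_i=0$ for $1<i<l$, that $\norm{\alpha_1}_\infty<1$, and that
\[
\norm{\alpha_l}_\infty<R(\g)\,\bigl(1-\norm{\alpha_1}_\infty\bigr)^{d/2}.
\]
Then the oper is quasi-Hitchin. Its holonomy $\rho$ satisfies
\[
\beta(\lambda(\rho(\gamma)))\geq \ell(\gamma)\min_{|z|=\norm{\alpha_l}_\infty}\beta\bigl(\lambda(f+(1-\norm{\alpha_1}_\infty)e+ze_{m_l})\bigr)>0
\]
for every $\beta\in\Delta$ and every closed geodesic $\gamma$, where $\ell(\gamma)$ is the length.

The bounds are optimal. If $r_1>1$, or if $r_1\leq1$ and $r_l>R(\g)(1-r_1)^{d/2}$, then in every genus there is an oper of this form with $\norm{\alpha_1}_\infty\leq r_1$ and $\norm{\alpha_l}_\infty\leq r_l$ whose holonomy is not $\Delta$-Anosov.
\end{thm}

In particular, $R(\g)$ is the sharp constant for cyclic opers. In rank two the theorem covers every oper, and (Appendix \ref{app})
\[
R(\mathfrak{sl}_3)=\frac{4}{3\sqrt3},\qquad R(\mathfrak{sp}_4)=\frac{3}{2\sqrt{10}},\qquad R(\g_2)=\frac{160}{81\sqrt{42}} .
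\]
A cyclic $PGL_n(\CC)$-oper is an equation $y^{(n)}=qy$ on the upper half-plane. In this form the criterion is that $\sup(\im z)^n|q(z)|$ be less than the smallest modulus of a critical value of $\sigma(\sigma-1)\cdots(\sigma-n+1)$. For $n$ even this number is $2^{-n}((n-1)!!)^2$.

For the projective Anosov property we can allow all the differentials. Let $\g$ be classical or of type $G_2$, and let $V$ be its standard representation. Let $\beta_1$ be the simple root measuring the gap between the two largest eigenvalues on $V$. We take the $e_{m_i}$ to be positive multiples of powers of $e\in\mathrm{End}(V)$, except for the Pfaffian vector in type $D$, which is specified in Section \ref{sec:proj}.

\begin{thm}\label{thm:B}
Let $\g$ be classical or of type $G_2$, and let $r\in[0,\infty)^l$. Suppose that $\beta_1(\lambda(A(-sr)))>0$ for all $s\in[0,1]$. Then every oper with $\norm{\alpha_i}_\infty\leq r_i$ for all $i$ has $\{\beta_1\}$-Anosov holonomy, and
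\[
\beta_1(\lambda(\rho(\gamma)))\geq\ell(\gamma)\,\beta_1(\lambda(A(-r))).
\]
If the hypothesis fails for some $s<1$, then in every genus some oper with $\norm{\alpha_i}_\infty\leq r_i$ is not $\{\beta_1\}$-Anosov.
\end{thm}

\begin{coro}\label{coro:low}
Let $G$ have rank two, or let $G=PGL_4(\CC)$. If $r$ satisfies the Euler condition for $\Delta$, then every oper with $\norm{\alpha_i}_\infty\leq r_i$ for all $i$ is quasi-Hitchin. If $sr$ fails this condition for some $s<1$, then in every genus some such oper is not $\Delta$-Anosov.
\end{coro}

In the remaining cases we have the following criterion. Let $\nu_i$ be the operator norm of $\ad e_{m_i}$, and let $\phi_{\min}$ be the smallest angle between $h$ and a wall.

\begin{thm}\label{thm:C}
Let $G$ be arbitrary. Suppose that $\norm{\alpha_1}_\infty<1$, and put $\chi_i=\norm{\alpha_i}\,(1-\norm{\alpha_1}_\infty)^{-(m_i+1)/2}$. If one of the inequalities
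\[
\sum_{i=2}^l\nu_i\chi_i<\frac1{\sqrt2},\qquad\qquad \sum_{i=2}^l\chi_i^2<\frac14\sin^2\phi_{\min}
\]
holds everywhere on $X$, then the oper is quasi-Hitchin.
\end{thm}

No derivative appears here, and no constant depends on $X$, so this answers \cite[Question 1.8]{Lema}. It also implies \cite[Theorem 1.5]{Lema} with the gradient terms deleted, once the constant $c_\g$ there is large enough. The explicit inequality printed in \cite[Theorem 1.6]{Lema} admits some differentials beyond the sharp bound, so its constants need a correction (Remark \ref{rmk:lema}).

The constants in Theorem \ref{thm:C} are not sharp, and we do not decide the case of equality in Theorem \ref{thm:A}. The main problem we leave open is the following.

\begin{ques}
Is the Euler condition for $\Delta$ sufficient for every $G$ and every polyradius?
\end{ques}

Formal asymptotics for $PGL_n(\CC)$ with $n$ large suggest that it is not, but we have no proof.

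\subsection{Structure of the article}

Section \ref{sec:ode} reduces everything to periodic differential equations along closed geodesics. Section \ref{sec:pos} shows that certain functions on a loop group have expansions with coherent signs. Section \ref{sec:A} uses this to compare a periodic equation with a constant one, which gives the criterion in Theorem \ref{thm:A}. Sections \ref{sec:proj} and \ref{sec:C} prove the criteria in Theorems \ref{thm:B} and \ref{thm:C}. All the optimality statements are proved in Section \ref{sec:sharp}.

\subsection{Notation and Conventions}\label{sec:notation}

The principal triple satisfies $[h,e]=e$, $[h,f]=-f$ and $[e,f]=h$. It determines a Cartan subalgebra $\mathfrak h$, a decomposition $\g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$, and simple roots $\Delta=\{\beta_1,\dots,\beta_l\}$ with $\beta_k(h)=1$. We write $\omega_k$ for the fundamental weights.

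Let $\kappa$ be the Killing form and $\theta$ the Cartan involution with $\theta e=-f$ and $\theta h=-h$. Norms on $\g$ come from the Hermitian form $-\kappa(\cdot,\theta\cdot)$. The vectors $e_{m_i}$ satisfy $[e,e_{m_i}]=0$, $[h,e_{m_i}]=m_ie_{m_i}$ and $|e_{m_i}|=|e|=|h|$. We take them orthogonal, which is automatic unless an exponent is repeated. Multiplying $e_{m_i}$ by a phase changes neither $\norm{\alpha_i}$ nor $R(\g)$.

\section{Opers along closed geodesics}\label{sec:ode}

Given a continuous $T$-periodic function $B:\mathbb R\to\g$, let $g$ solve $\dot g=gB(t)$ with $g(0)=1$. We call $M=g(T)$ the \emph{monodromy} of $B$. In any representation, $M$ is also the time $T$ map of the linear system $\dot Y=B(T-t)Y$. A periodic gauge transformation $g\mapsto gk$ replaces $B$ by $\Ad(k^{-1})B+k^{-1}\dot k$, and replaces $M$ by a conjugate.

\begin{lemma}\label{lemma:ode}
Let $\gamma$ be a closed geodesic of length $T$, parametrized by arc length, and put $a_i(t)=\alpha_i(\dot\gamma(t))$. Then $|a_i(t)|=\norm{\alpha_i}(\gamma(t))$, and $\rho(\gamma)$ is conjugate to the monodromy of $A(a(t))$.
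\end{lemma}

\begin{proof}
Let $\g=\bigoplus_j\g_j$ be the grading by $\ad h$. By \cite[Section 3.4]{Lema}, the oper is the bundle $\bigoplus_jK^j\otimes\g_j$ with the flat connection
\[
\nabla+\tau\otimes\ad f+H\otimes\ad e+\sum_i\tau\alpha_i\otimes\ad e_{m_i}.
\]
Here $\nabla$ is the Chern connection, $H$ is the metric and $\tau=dz\otimes\partial_z$. The unit vector $\dot\gamma$ gives a parallel unitary trivialization of each $K^j$ along $\gamma$. In it the connection is $\frac d{dt}+\ad A(a(t))$.
\end{proof}

We verify the Anosov property through eigenvalues.

\begin{thm}[Kassel--Potrie {\cite[Proposition 1.2 and Section 6]{KP}}]\label{thm:KP}
A representation $\rho:\pi_1(X)\to G$ is $\Theta$-Anosov if and only if there is $c>0$ such that $\beta(\lambda(\rho(\gamma)))\geq c\,\ell(\gamma)$ for all $\beta\in\Theta$ and all $\gamma$.
\end{thm}

The quadratic differential can be absorbed by a Miura transformation.

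\begin{lemma}\label{lemma:miura}
Let $a(t)$ be $T$-periodic with $|a_1|\leq r_1<1$, and put $u_0=\sqrt{2(1-r_1)}$. There is a $T$-periodic function $u$ with $\re u\geq u_0$ such that $A(a(t))$ is gauge equivalent to
\[
f+u(t)h+\sum_{i\geq2}a_i(t)e_{m_i}.
\]
If $a_1\equiv-r_1$, one can take $u\equiv u_0$.
\end{lemma}

\begin{proof}
The gauge transformation $\exp(-ue)$ fixes each $e_{m_i}$. It gives the stated form when $\dot u+u^2/2=1+a_1$. With $u=\sqrt2(1-\xi)$, this equation becomes
\[
\sqrt2\,\dot\xi=-2\xi+\xi^2-a_1 .
\]
The vector field points inward on each circle $|\xi|=s$ with $1-\sqrt{1-r_1}<s<1$, because $2s-s^2>r_1$ there. So the disk $|\xi|\leq1-\sqrt{1-r_1}$ is forward invariant. Brouwer's theorem gives a periodic solution in it.
\end{proof}

We will also use the scaling identity
\begin{equation}\label{eq:scaling}
c\,\Ad(c^{h})(f+e+ze_{m_l})=f+c^2e+c^dze_{m_l},\qquad c>0.
\end{equation}

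\section{Positivity in the loop group}\label{sec:pos}

In this section $\g$ is simply laced, roots have squared length $2$, and $G$ is replaced by its simply connected cover.

\subsection{Words}

Let $F_1,\dots,F_l$ be the components of $f$ in the root spaces $\g_{-\beta_k}$, and choose $E_k\in\g_{\beta_k}$ with $[E_k,F_k]=\beta_k^\vee$. The vector $e_{m_l}$ spans the highest root space. After multiplying it by a phase, we assume that it lies in the real form generated by the $E_k$ and $F_k$.

The Lie algebra $\mathfrak n_-\oplus z\g[z]$ is the negative nilpotent subalgebra of the untwisted affine algebra of $\g$, where $z$ has weight $-\delta$. Its Chevalley generators are $F_0=ze_{m_l}$ and $F_1,\dots,F_l$. The corresponding pro-unipotent group is
\[
\hat N=\{g\in G(\CC[[z]]):g(0)\in\exp\mathfrak n_-\}.
\]
For a polynomial function $\varphi$ on $\hat N$ and a word $\mathbf i=(i_1,\dots,i_p)$ in $\{0,\dots,l\}$, define the \emph{coefficient}
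\[
\varphi(\mathbf i)=\partial_{s_1}\cdots\partial_{s_p}\big|_{s=0}\ \varphi\bigl(\exp(s_1F_{i_1})\cdots\exp(s_pF_{i_p})\bigr).
\]
The coefficients determine $\varphi$. We write $\varphi\succeq0$ if they are all non-negative. We use three standard facts.
\begin{itemize}
\item The coefficient of a product on $\mathbf i$ is the sum, over all splittings of $\mathbf i$ into two complementary subwords, of the products of the coefficients. So $\succeq0$ is preserved by products.
\item The function $\partial_k\varphi(g)=\frac d{ds}\big|_{s=0}\varphi(g\exp sF_k)$ has coefficients $\partial_k\varphi(\mathbf i)=\varphi(\mathbf i,k)$.
\item If $\dot g=g\sum_ic_i(t)F_i$ and $g(0)=1$, then
\begin{equation}\label{eq:chen}
\varphi(g(t))=\sum_{\mathbf i}\varphi(\mathbf i)\int_{0<t_1<\dots<t_p<t}c_{i_1}(t_1)\cdots c_{i_p}(t_p)\,dt_1\cdots dt_p .
\end{equation}
\end{itemize}

The source of positivity is the canonical basis.

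\begin{thm}[Lusztig {\cite[Theorems 14.4.11 and 14.4.13]{Lusztig}}]\label{thm:lusztig}
An irreducible integrable highest weight module over a symmetric Kac--Moody algebra has a basis of weight vectors in which each Chevalley generator $F_i$ acts by a matrix with non-negative entries.
\end{thm}

\subsection{Gauss coordinates}

Every $g\in\hat N$ factors uniquely as $g=[g]_-[g]_0[g]_+$, where the logarithms of the three factors lie in $\mathfrak n_-[[z]]$, $z\mathfrak h[[z]]$ and $z\mathfrak n_+[[z]]$. Let $v_k$ be a highest weight vector of the fundamental representation of weight $\omega_k$, and $v_k^*$ the dual weight vector. Define the power series
\[
\tau_k(g)=\langle v_k^*,gv_k\rangle,\qquad L_k=-\log\tau_k,\qquad \Phi_k=[g]_0^{-\beta_k}=\prod_j\tau_j^{-(\beta_k,\beta_j)}.
\]
Let $x_k$ be the coefficient of $E_k$ in $\log[g]_+$, and $y_k$ the coefficient of $F_k$ in $\log[g]_-$. A second index $n$ denotes the coefficient of $z^n$. Thus $\tau_{k,n}$, $L_{k,n}$, $\Phi_{k,n}$, $x_{k,n}$ and $y_{k,n}$ are polynomial functions on $\hat N$ with real coefficients. Each is supported on the words of a single weight.

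We have $x_k=\langle v_k^*,gF_kv_k\rangle/\tau_k$, together with $F_k^2v_k=0$ and $F_jv_k=0$ for $j\neq k$, including $j=0$. Hence
\begin{equation}\label{eq:riccati}
\partial_jL_k=-\delta_{jk}x_k,\qquad \partial_kx_k=-x_k^2,\qquad \partial_k\Phi_k=-2x_k\Phi_k,\qquad \partial_ky_k=\Phi_k .
\end{equation}
For the last identity, note that the $SL_2$ attached to $\beta_k$ normalizes the group generated by the other positive root spaces. A computation in this $SL_2$ then shows that right multiplication by $\exp(sF_k)$ multiplies $[g]_-$ on the right by $\exp\bigl(s\Phi_kF_k/(1+sx_k)\bigr)$.

The next lemma is an instance of the known principle that dual root vectors are generalized minors (compare \cite{GLS}). Closely related positivity for imaginary root vectors appears in \cite{BCP,KM}. We prove the form that we need.

\begin{lemma}\label{lemma:minor}
For $n\geq1$, each of $x_{k,n}$ and $y_{k,n}$ is a non-zero constant times a function $\succeq0$.
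\end{lemma}

\begin{proof}
Consider the basic module of the affine algebra, with highest weight $\Lambda_0$. Let $Q$ be the root lattice of $\g$ and $Q_+$ its positive cone. The weights of the module are $\Lambda_0+\nu-j\delta$ with $\nu\in Q$ and $j\geq|\nu|^2/2$, and the multiplicity is one when $j=|\nu|^2/2$ \cite[Section 12.6]{Kac}. Call $\nu$ the \emph{finite part} and $j$ the \emph{depth}. Let $w_\nu$ be the vector of Lusztig's basis with finite part $\nu$ and depth $|\nu|^2/2$. The group $\hat N$ acts on the completed module and never decreases depth. By Theorem \ref{thm:lusztig}, each function $g\mapsto\langle w_{\nu'}^*,gw_\nu\rangle$ is $\succeq0$.

Choose $\nu\in Q$ with $(\nu,\beta_k)=n-1$ and $(\nu,\beta_i)>0$ for $i\neq k$. For example, take $-(n-1)\beta_j$ with $j$ adjacent to $k$, and add a large multiple of $\sum_{i\neq k}\omega_i$ lying in $Q$.

Apply the three factors of $g$ to $w_\nu$ in turn. The factor $[g]_+$ produces terms with finite part $\nu+\gamma$, where $\gamma\in Q_+$. The factor $[g]_0$ preserves the finite part, and $[g]_-$ can only lower it. A term that contributes to $w_{\nu+\beta_k}$ must therefore have $\gamma-\beta_k\in Q_+$. Comparing depths, it must also have $|\nu+\gamma|^2\leq|\nu+\beta_k|^2$, that is,
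\[
(\nu,\gamma)+\tfrac12|\gamma|^2\leq n .
\]
The two summands are at least $n-1$ and $1$. Equality in the first forces $\gamma$ to be a multiple of $\beta_k$, and equality in the second gives $\gamma=\beta_k$. Such a term already has the final finite part and depth, so $[g]_0$ and $[g]_-$ contribute only the identity. Thus
\[
\langle w^*_{\nu+\beta_k},gw_\nu\rangle=x_{k,n}(g)\,\langle w^*_{\nu+\beta_k},(z^nE_k)w_\nu\rangle .
\]
The weight of $w_\nu$ takes the value $n-(\nu,\beta_k)=1$ on the coroot of the real root $n\delta-\beta_k$. So the last factor is non-zero, by the representation theory of $\mathfrak{sl}_2$. This proves the claim for $x_{k,n}$.

Now apply $g^{-1}=[g]_+^{-1}[g]_0^{-1}[g]_-^{-1}$ to $w_{-\nu}$. The same argument, with the real root $n\delta+\beta_k$, shows that $\langle w^*_{-\nu-\beta_k},g^{-1}w_{-\nu}\rangle$ is a non-zero multiple of $y_{k,n}(g)$. Composing a function with inversion reverses its words and multiplies the coefficient of a word of length $p$ by $(-1)^p$. All the words involved have the same weight, hence the same length. This proves the claim for $y_{k,n}$.
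\end{proof}

\begin{prop}\label{prop:signs}
For each $k$ there is $\varepsilon_k\in\{\pm1\}$ such that $\varepsilon_k^nL_{k,n}\succeq0$ and $\varepsilon_k^n\Phi_{k,n}\succeq0$ for all $n\geq1$.
\end{prop}

\begin{proof}
The functions $x_{k,n}$ with $n\geq1$ are coordinates on $\hat N$, so they are non-zero. By Lemma \ref{lemma:minor}, we can choose $\varepsilon=\varepsilon_k$ with $-\varepsilon x_{k,1}\succeq0$. We claim that $-\varepsilon^nx_{k,n}\succeq0$ for all $n$. For $n\geq2$, \eqref{eq:riccati} gives
\[
\partial_k(-\varepsilon^nx_{k,n})=\sum_{0<j<n}(-\varepsilon^jx_{k,j})(-\varepsilon^{n-j}x_{k,n-j}).
\]
By induction the right side is non-zero and $\succeq0$. So $-\varepsilon^nx_{k,n}$ has a positive coefficient, and Lemma \ref{lemma:minor} gives the claim. The first identity in \eqref{eq:riccati} then gives $\varepsilon^nL_{k,n}\succeq0$.

Since $\Phi_{k,n}=\partial_ky_{k,n}$, its non-zero coefficients all have the same sign. We have $\Phi_{k,0}=1$ and
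\[
\partial_k(\varepsilon^n\Phi_{k,n})=2\sum_{j=1}^n(-\varepsilon^jx_{k,j})(\varepsilon^{n-j}\Phi_{k,n-j}).
\]
By induction the right side is non-zero and $\succeq0$, which determines that sign.
\end{proof}

Give the letter $0$ height $m_l$ and the other letters height $-1$. These are the eigenvalues of $\ad h$ on the $F_i$. Let $H_j(\mathbf i)$ be the total height of the first $j$ letters of $\mathbf i$.

\begin{lemma}\label{lemma:height}
If $L_{k,n}$ or $\Phi_{k,n}$ has a non-zero coefficient on a word $\mathbf i$ of length $p$, then $\mathbf i$ contains the letter $0$ exactly $n$ times, $H_p(\mathbf i)=0$, and $H_j(\mathbf i)\geq0$ for all $j$.
\end{lemma}

\begin{proof}
If $\langle v_k^*,F_{i_1}\cdots F_{i_p}v_k\rangle\neq0$, then the total height is zero. Every final segment has height at most zero, since $v_k$ is a highest weight vector. This proves the statement for $\tau_{k,n}$. The conditions on heights are preserved under shuffling words. The functions $L_{k,n}$ and $\Phi_{k,n}$ are polynomials in the $\tau_{j,n'}$, homogeneous of total degree $n$ in $z$, so the statement follows.
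\end{proof}

\section{A sharp Anosov neighborhood}\label{sec:A}

We now majorize a periodic system by a constant one. Using coherent signs to reduce a question on a polydisk to one real point is familiar from the lattice gas \cite{SS}.

\begin{prop}\label{prop:compare}
Let $\g$ be simple of rank at least two, and let $u_0>0$. Suppose that $B_z=f+u_0h+ze_{m_l}$ is semisimple for $|z|<\varrho$. Let $u$ and $a$ be continuous $T$-periodic functions with $\re u\geq u_0$ and $|a|\leq r<\varrho$. Then the monodromy $M$ of $f+u(t)h+a(t)e_{m_l}$ satisfies
\[
\beta(\lambda(M))\geq T\min_{|z|=r}\beta(\lambda(B_z))>0\qquad\text{for all }\beta\in\Delta .
\]
\end{prop}

\begin{proof}
The algebras $B_n$, $C_n$, $F_4$, $G_2$ are the fixed algebras of diagram automorphisms of $D_{n+1}$, $A_{2n-1}$, $E_6$, $D_4$. In each case the principal triple remains principal and the Coxeter numbers agree, so $e_{m_l}$ remains a highest root vector. The simple roots of the larger algebra restrict onto those of the smaller one. We may therefore assume that $\g$ is simply laced, and use the notation of Section \ref{sec:pos}.

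\smallskip
\emph{Step 1: the expansion.} Let $g_z(t)$ be the solution for $f+uh+zae_{m_l}$. Put $M_z=g_z(T)$, so that $M=M_1$, and put $U(t)=\int_0^tu$. The Taylor series at $z=0$ of $g_z(t)\exp(-U(t)h)$ is a path $\hat g(t)$ in $\hat N$, and
\[
\hat g^{-1}\dot{\hat g}=a\exp(m_lU)F_0+\exp(-U)\sum_{k\geq1}F_k .
\]
Let $\varphi$ be $L_{k,n}$ or $\Phi_{k,n}$. Formula \eqref{eq:chen}, summation by parts and $H_p=0$ give
\begin{equation}\label{eq:expansion}
\varphi(\hat g(t))=\sum_{\mathbf i}\varphi(\mathbf i)\int_{0<t_1<\dots<t_p<t}\ \prod_{j:\,i_j=0}a(t_j)\ \exp\Bigl(-\sum_{j<p}H_j(\mathbf i)\int_{t_j}^{t_{j+1}}u\Bigr).
\end{equation}
A superscript $0$ will refer to the model system $u\equiv u_0$, $a\equiv1$. By Proposition \ref{prop:signs} and Lemma \ref{lemma:height},
\begin{equation}\label{eq:major}
|\varphi(\hat g(t))|\leq r^n\,\varepsilon_k^n\,\varphi(\hat g^0(t)).
\end{equation}

For each integer $q\geq1$, define the $\mathfrak h$-valued power series
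\[
Y_q(z)=U(qT)h-\sum_kL_k(\hat g(qT))\,\beta_k^\vee .
\]
It satisfies
\begin{equation}\label{eq:Y}
\exp\omega_k(Y_q)=\tau_k(M_z^q),\qquad \exp(-\beta_k(Y_q))=\exp(-U(qT))\,\Phi_k(\hat g(qT)).
\end{equation}

\smallskip
\emph{Step 2: small $z$.} We have $M_0\in\exp(\mathfrak n_-)\exp(U(T)h)$ with $\re U(T)>0$. So for small $z$, the element $M_z$ is conjugate to $\exp Y(z)$, where $Y$ is holomorphic, $\mathfrak h$-valued, and $Y(0)=U(T)h$. In the $k$-th fundamental representation, $\exp\omega_k(Y(z))$ is a simple dominant eigenvalue of $M_z$. Hence $\tau_k(M_z^q)\exp(-q\,\omega_k(Y(z)))$ converges uniformly near $z=0$, and the limit equals $1$ at $z=0$. It follows that $Y_q/q\to Y$ uniformly near $z=0$.

\smallskip
\emph{Step 3: the model system.} The elements $B_z$ are regular \cite{Kostant63}, so they are regular semisimple for $|z|<\varrho$. The quotient of the regular part of $\mathfrak h$ by the Weyl group is a covering. Hence on the disk $|z|<\varrho$ there is a holomorphic map $\mu$, with values in the regular part of $\mathfrak h$, such that $\mu(z)$ is conjugate to $B_z$ and $\mu(0)=u_0h$. Near zero we have $Y^0=T\mu$.

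Put $c_{k,n}(q)=\varepsilon_k^nL_{k,n}(\hat g^0(qT))$. For the model system, the integrands in \eqref{eq:expansion} are positive and invariant under translation in time. So $c_{k,n}(q)$ is non-negative and superadditive in $q$. By Step 2, $c_{k,n}(q)/q$ converges to the number $c_{k,n}$ defined by
\[
\sum_{n\geq1}c_{k,n}(\varepsilon_kz)^n=T\,\omega_k(u_0h-\mu(z)).
\]
Superadditivity gives $0\leq c_{k,n}(q)\leq q\,c_{k,n}$. The series above converges for $|z|<\varrho$. Therefore $Y_q^0$ converges on this disk too, and $Y^0_q/q\to T\mu$ there by dominated convergence.

The numbers $c_{k,n}$ are real, so $\mu(z)$ is real for real $z$. It is regular and starts at $u_0h$. It thus lies in the open Weyl chamber for all $z\in(-\varrho,\varrho)$.

\smallskip
\emph{Step 4: the comparison.} By \eqref{eq:major} and Step 3, the series $Y_q$ converge on the disk $|z|<\varrho/r$, which contains $1$, and the functions $Y_q/q$ are locally uniformly bounded there. By Step 2 and Vitali's theorem, they converge on this disk to a holomorphic extension of $Y$. Every character of $G$ takes the same value on $M_z$ and $\exp Y(z)$ for small $z$, and hence on the whole disk. So the semisimple part of $M$ is conjugate to $\exp Y(1)$.

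Summing \eqref{eq:major} over $n$ shows that $|\Phi_k(\hat g(qT))|$ at $z=1$ is at most $\Phi_k(\hat g^0(qT))$ at $z=\varepsilon_kr$. Since $\re U(qT)\geq u_0qT$, \eqref{eq:Y} gives
\[
\re\beta_k(Y_q(1))\geq\beta_k(Y^0_q(\varepsilon_kr)).
\]
Dividing by $q$ and passing to the limit, we get
\[
\re\beta_k(Y(1))\geq T\beta_k(\mu(\varepsilon_kr))>0\qquad\text{for all }k.
\]
Thus $\lambda(M)=\re Y(1)$. The same inequality, applied to $u\equiv u_0$ and constant $a$, shows that $\beta_k(\mu(\varepsilon_kr))$ is the minimum in the statement.
\end{proof}

\begin{proof}[Proof of the criterion in Theorem \ref{thm:A}]
Put $r_1=\norm{\alpha_1}_\infty$ and $u_0=\sqrt{2(1-r_1)}$. By Lemma \ref{lemma:miura}, $B_z$ is conjugate to $f+(1-r_1)e+ze_{m_l}$. By \eqref{eq:scaling}, it is semisimple for $|z|<R(\g)(1-r_1)^{d/2}$. Lemmas \ref{lemma:ode} and \ref{lemma:miura} and Proposition \ref{prop:compare} now give the inequality for $\lambda(\rho(\gamma))$. By Theorem \ref{thm:KP}, $\rho$ is $\Delta$-Anosov. The hypothesis also holds for $s\vec\alpha$ with $0\leq s\leq1$, so the oper is quasi-Hitchin.
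\end{proof}

\section{Projective Anosov opers}\label{sec:proj}

Let $\g$ be classical or of type $G_2$. As a module over the principal $\mathfrak{sl}_2$, the standard representation is
\[
V=\CC[\zeta]/(\zeta^N),\qquad e=\zeta,\qquad f=\tfrac12\bigl((N-1)\partial_\zeta-\zeta\partial_\zeta^2\bigr),
\]
except that in type $D$ there is also a trivial summand $\CC w$. In type $D$ we choose the phase of the Pfaffian vector, and the scale of $w$, so that this vector is a positive multiple of the operator $e_*$ given by
\[
e_*(1)=-w,\qquad e_*(w)=\zeta^{N-1},\qquad e_*(\zeta^j)=0\quad(j\geq1).
\]
Then
\[
A(a)=f+e-\sum_jb_je^j-b_*e_*,
\]
where each entry of $b$ is either zero or a fixed negative multiple of one $a_i$. Outside type $D$, all starred terms are to be omitted. Let $\bar b\geq0$ correspond to $a=-r$. Inequalities between vectors or matrices are meant entrywise.

The vectors with non-zero constant term define an affine chart of $\PP(V)$. We take coordinates $x=(x_1,\dots,x_{N-1},x_*)$ on it by writing each line as the span of
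\[
\exp\Bigl(\sqrt2\,\zeta-\sum_{j=1}^{N-1}x_j\zeta^j\Bigr)+x_*w .
\]

\begin{lemma}\label{lemma:chart}
In these coordinates, the system $\dot Y=A(a)Y$ induces
\begin{align*}
\dot x_j&=-\sqrt2\,jx_j+\frac{(j+1)(N-1-j)}2\,x_{j+1}+\frac12\sum_{i+k=j+1}ik\,x_ix_k+b_j+\delta_{j,N-1}b_*x_*,\\
\dot x_*&=-\frac{N-1}{\sqrt2}\,x_*+\frac{N-1}2\,x_1x_*+b_* .
\end{align*}
\end{lemma}

\begin{proof}
Write $Y=\exp(S)+\exp(s_0)x_*w$ with $S=\sum_{j\geq0}s_j\zeta^j$. Then, modulo $\zeta^N$,
\[
\dot S=\tfrac12\bigl((N-1)S'-\zeta S''-\zeta S'^2\bigr)+\zeta-\sum_jb_j\zeta^j-b_*x_*\zeta^{N-1},
\]
and $\dot x_*=b_*-\dot s_0x_*$. In particular $\dot s_0=\frac12(N-1)s_1$. Substitute $s_j=\sqrt2\,\delta_{j1}-x_j$ for $j\geq1$ and compare coefficients.
\end{proof}

So the system has the form
\[
\dot x=\mathcal V(x,b)=-\Lambda x+P(x,b),
\]
where $\Lambda$ is a positive diagonal matrix and $P$ is a polynomial map \emph{with non-negative coefficients}. We will use this to find an invariant polydisk, which plays the role of a complex cone as in \cite{Rugh}.

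\begin{proof}[Proof of the criterion in Theorem \ref{thm:B}]
For $s\in[0,1]$, the matrix $A(-sr)$ has a unique eigenvalue of largest real part, and it is simple. This eigenvalue is non-zero, since the trace vanishes. Its eigenline lies in our chart. Indeed, if an eigenvector has zero constant term, then the eigenvalue equation forces its coefficients of $\zeta,\dots,\zeta^{N-1}$ to vanish one after another. It is then a multiple of $w$, and its eigenvalue is zero.

The eigenline thus gives a hyperbolic sink $x(s)$ of $\mathcal V(\cdot,s\bar b)$, depending continuously on $s$. We have $x(0)=0$, because $\partial_x\mathcal V(0,0)$ is triangular with negative diagonal.

We claim that $x(s)\geq0$ for all $s\in[0,1]$. This is a closed condition on $s$. Suppose that it holds at $s_0$. For $s$ near $s_0$, the orbit of $x(s_0)$ under $\mathcal V(\cdot,s\bar b)$ stays near $x(s_0)$ and converges to $x(s)$. The flow preserves the non-negative orthant, so $x(s)\geq0$. This proves the claim.

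The matrix $J=\partial_x\mathcal V(x(1),\bar b)$ has non-negative off-diagonal entries. The largest real part of its eigenvalues is $-c$, where $c=\beta_1(\lambda(A(-r)))>0$. Let $\mathbf 1$ be the vector of ones, and for small $\eta>0$ put
\[
\bar x=x(1)-\eta J^{-1}\mathbf 1=x(1)+\eta\int_0^\infty\exp(tJ)\mathbf 1\,dt>0 .
\]
Then $\mathcal V(\bar x,\bar b)=-\eta\mathbf 1+O(\eta^2)<0$.

Now let $b(t)$ be $T$-periodic with $|b(t)|\leq\bar b$. On the polydisk $\{|x|\leq\bar x\}$, at a point where $|x_j|=\bar x_j$, we have $\frac d{dt}|x_j|\leq\mathcal V_j(\bar x,\bar b)<0$. So the polydisk is forward invariant. By Brouwer's theorem it contains a periodic orbit $\xi(t)$, which corresponds to an eigenline of the monodromy $M$.

Along this orbit, $|\partial_xP(\xi(t),b(t))|\leq\partial_xP(\bar x,\bar b)$. By variation of constants, the derivative of the return map is bounded entrywise by $\exp(TJ_\eta)$, where $J_\eta=\partial_x\mathcal V(\bar x,\bar b)$. Its spectral radius is therefore at most that of $\exp(TJ_\eta)$, which tends to $\exp(-cT)$ as $\eta\to0$. The eigenvalues of this derivative are the ratios of the other eigenvalues of $M$ to the one on our eigenline. Hence $\beta_1(\lambda(M))\geq cT$. Lemma \ref{lemma:ode} and Theorem \ref{thm:KP} complete the proof.
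\end{proof}

\section{A uniform neighborhood for all opers}\label{sec:C}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Put $r_1=\norm{\alpha_1}_\infty$ and $u_0=\sqrt{2(1-r_1)}$. Along a closed geodesic of length $T$, Lemma \ref{lemma:miura} gives the system $f+uh+\sum_{i\geq2}a_ie_{m_i}$. The function
\[
v(t)=\int_t^\infty\exp\Bigl(-\int_t^su\Bigr)ds
\]
is periodic, solves $\dot v=uv-1$, and satisfies $|v|\leq1/u_0$. Let $c=1/(\sqrt2u_0)$ and $k(t)=c^h\exp(-v(t)f)$. The gauge transformation $k^{-1}$ takes the system to
\[
uh+B,\qquad B=\Ad(k)\sum_{i\geq2}a_ie_{m_i}.
\]

Write the Iwasawa decomposition in the principal $SL_2$ as $k=k_0\,\sigma^h\,n$, with $k_0$ unitary, $\sigma>0$ and $n\in\exp(\CC e)$. Then $B=\Ad(k_0)\sum_{i\geq2}\sigma^{m_i}a_ie_{m_i}$. In the two-dimensional representation we have $f=E_{21}/\sqrt2$, and $\sigma$ is the squared norm of the first column of $k$. Hence
\[
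\sigma=c+\frac{|v|^2}{2c}\leq\frac{\sqrt2}{u_0}=(1-r_1)^{-1/2}.
\]
It follows that
\[
\norm{\ad B}\leq\sqrt{1-r_1}\,\sum_{i\geq2}\nu_i\chi_i,\qquad |B|^2\leq(1-r_1)\,|h|^2\sum_{i\geq2}\chi_i^2 .
\]
If $\beta$ is a long simple root, then $\sin\phi_{\min}=1/(|\beta||h|)$. Splitting $B$ into its Hermitian and skew-Hermitian parts gives $\norm{\ad B}\leq\sqrt2\,|\beta||B|$. So under either hypothesis, by compactness of $X$, there is $\epsilon<u_0/2$ such that $\norm{\ad B}\leq\epsilon$ along every closed geodesic.

Write $Y=Y_++Y_-$ with $Y_+\in\mathfrak n_+$ and $Y_-\in\mathfrak h\oplus\mathfrak n_-$, and put $\mathcal Q(Y)=|Y_+|^2-|Y_-|^2$. Along a solution of $\dot Y=[uh+B,Y]$, with the coefficients read in reversed time, we have
\[
\tfrac12\dot{\mathcal Q}\geq u_0|Y_+|^2-\epsilon|Y|^2\geq(u_0-\epsilon)\mathcal Q .
\]
So if $M$ is the monodromy, $\Ad(M^q)$ expands every vector of $\mathfrak n_+$ by a factor of at least $\exp((u_0-\epsilon)qT)$. Letting $q\to\infty$, we see that $\Ad M$ has at least $\dim\mathfrak n_+$ eigenvalues of modulus at least $\exp((u_0-\epsilon)T)$. This says that $\beta(\lambda(M))\geq(u_0-\epsilon)T$ for every positive root $\beta$. Theorem \ref{thm:KP} shows that the holonomy is $\Delta$-Anosov, and the same applies to $s\vec\alpha$ for $0\leq s\leq1$.
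\end{proof}

\section{Sharpness}\label{sec:sharp}

We approximate the Euler opers on closed surfaces with a short geodesic.

\begin{lemma}\label{lemma:poincare}
In every genus there are surfaces $X_j$, with closed geodesics $\gamma_j$ of length $T_j\to0$, that have the following property. For each $m\geq2$ there are $\psi_j\in H^0(X_j,K^m)$ with $\norm{\psi_j}_\infty=1$ such that $\psi_j(\dot\gamma_j)\to1$ uniformly along $\gamma_j$.
\end{lemma}

\begin{proof}
In this proof, distances are measured in curvature $-1$. Obtain $X_j$ by pinching a simple closed geodesic $\gamma_j$. By the collar lemma, the lifts of $\gamma_j$ have disjoint neighborhoods of width $w_j\to\infty$.

For an oriented lift $L$, let $\psi_L$ be the holomorphic $m$-differential that takes the value $1$ on the unit tangent vectors to $L$. If $L$ is the imaginary axis, it is a multiple of $(dz/z)^m$. Its norm at a point $p$ is $\cosh^{-m}\mathrm{dist}(p,L)$.

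At most one lift is at distance less than $w_j$ from $p$. The unit balls centered at the points of the lifts nearest to $p$ are disjoint, so $O(\exp t)$ lifts lie within distance $t$ of $p$. Since $m\geq2$, the lifts at distance at least $w_j$ contribute $O(\exp(-w_j))$ to $\sum_L\norm{\psi_L}(p)$. Thus $\sum_L\psi_L$ descends to $X_j$, has norm at most $1+o(1)$, and takes the value $1+o(1)$ on $\dot\gamma_j$. Divide it by its maximal norm.
\end{proof}

\begin{prop}\label{prop:necessary}
Fix a genus, a polyradius $r$ and $\Theta\subset\Delta$. Suppose that every oper with $\norm{\alpha_i}_\infty\leq r_i$ for all $i$, on every surface of that genus, has $\Theta$-Anosov holonomy. Then $sr$ satisfies the Euler condition for $\Theta$ for every $s<1$.
\end{prop}

\begin{proof}
Let $\Omega$ be the set of $a\in\CC^l$ with $|a_i|<r_i$ when $r_i>0$, and $a_i=0$ otherwise. For $a\in\Omega$, take the oper on $X_j$ whose $i$-th differential is $a_i$ times the differential of degree $m_i+1$ from Lemma \ref{lemma:poincare}. Let $M_j(a)$ be its monodromy along $\gamma_j$. It is holomorphic in $a$, and
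\[
M_j(a)=\exp\bigl(T_j(A(a)+o(1))\bigr)
\]
uniformly on $\Omega$. So for $\beta\in\Theta$, the positive functions $T_j^{-1}\beta(\lambda(M_j(a)))$ converge uniformly to $\beta(\lambda(A(a)))$.

These functions are plurisuperharmonic. To see this, take an irreducible representation whose highest weight is a multiple of the fundamental weight attached to $\beta$. In it $M_j(a)$ has a simple dominant eigenvalue $\mu_1(a)$, which is holomorphic in $a$. The number $\beta(\lambda(M_j(a)))$ equals $2\log|\mu_1(a)|$ minus the logarithm of the spectral radius of $\Lambda^2M_j(a)$. The first term is pluriharmonic, and the logarithm of a spectral radius is plurisubharmonic.

The limit $\beta(\lambda(A(a)))$ is therefore non-negative and plurisuperharmonic. It equals $\sqrt2$ at $a=0$. By the minimum principle it is positive on $\Omega$.
\end{proof}

\begin{proof}[Proof of optimality in Theorems \ref{thm:A} and \ref{thm:B}]
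For Theorem \ref{thm:B}, the statement is immediate from Proposition \ref{prop:necessary}.

For Theorem \ref{thm:A}, let $r=(r_1,0,\dots,0,r_l)$ and take $s<1$ close to $1$. The closed polydisk of radius $sr$ contains a point $a$ such that $A(a)$ is not semisimple. If $r_1>1$, take $A(a)=f$. Otherwise take $a_1=-sr_1$ and use \eqref{eq:scaling}. The semisimple part of such an element is singular, so $\lambda(A(a))$ lies on a wall. Now apply Proposition \ref{prop:necessary}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:low}]
The second statement follows from Proposition \ref{prop:necessary}. Suppose that $r$ satisfies the Euler condition for $\Delta$. In rank two, the previous proof shows that $r_1<1$ and $r_2<R(\g)(1-r_1)^{d/2}$, so Theorem \ref{thm:A} applies.

For $PGL_4(\CC)$, apply Theorem \ref{thm:B} to $\mathfrak{sl}_4$ and to the isomorphic algebra $\mathfrak{so}_6$. The two choices of the $e_{m_i}$ differ only by phases. This gives the Anosov property for the first and the middle simple root. The third follows from the first by replacing $\gamma$ with $\gamma^{-1}$. The same holds along the segment from $0$ to $\vec\alpha$.
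\end{proof}

\begin{rmk}\label{rmk:lema}
For $\g=\mathfrak{sl}_3$, the hypothesis printed in \cite[Theorem 1.6]{Lema} is
\[
\Bigl(48\norm{\alpha}^4+4\norm{\alpha}^2+\frac{2\norm{\nabla\alpha}^2}{1+\frac14\norm{\alpha}^2}\Bigr)^{1/2}\leq\sqrt3\,\bigl(2\sqrt3-\norm{\alpha}\bigr)^2 .
\]
Cauchy's estimate on the universal cover gives $\norm{\nabla\alpha}\leq3\norm{\alpha}_\infty$. So the inequality holds whenever $\norm{\alpha}_\infty\leq0.8$: its left side is then below $6$, and its right side is above $12$. But $R(\mathfrak{sl}_3)=0.7698\ldots$, so some of these opers are not $\Delta$-Anosov. One source of the discrepancy is that $\sin\phi_\beta$ and $\cos\phi_\beta$ are exchanged between the statement and the proof of the first lemma in \cite[Section 6.3]{Lema}. This concerns the constants, not the construction of the Epstein--Poincar\'e surfaces.
\end{rmk}

\appendix

\section{The constant \texorpdfstring{$R(\g)$}{R(g)}}\label{app}

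The element $f+e+ze_{m_l}$ is regular, so it fails to be semisimple exactly when its discriminant vanishes. The discriminant is a polynomial in $z$ that is non-zero at $z=0$. It has degree $l$, because $f+e_{m_l}$ is regular semisimple \cite{Kostant59}. Thus $R(\g)$ is the smallest modulus of a root of an explicit polynomial. By the reduction at the start of the proof of Proposition \ref{prop:compare}, it is the same for a non-simply laced algebra and its simply laced partner.

In $\mathfrak{sl}_n$ we can take
\[
e=f^T=\sum_j\sqrt{j(n-j)/2}\;E_{j,j+1},\qquad e_{m_l}=\sqrt{n(n^2-1)/12}\;E_{1n}.
\]
Up to translating and rescaling the variable, the characteristic polynomial of $f+e+ze_{m_l}$ is
\[
2^{n/2}\,\sigma(\sigma-1)\cdots(\sigma-n+1)-z\,\frac{(n-1)!}{2^{(n-1)/2}}\sqrt{\frac{n(n^2-1)}{12}} .
\]
In $\mathfrak{so}_{2n+1}\subset\mathfrak{sl}_{2n+1}$ we have $e_{m_l}=\sqrt{n(n+1)(2n+1)/6}\,(E_{1,2n}+E_{2,2n+1})$. The characteristic polynomial is then a multiple of
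\[
\sigma\Bigl(2^n\prod_{j=1}^n(\sigma^2-j^2)-z\,\frac{(2n)!}{2^{n-1}}\sqrt{\frac{(n+1)(2n+1)}6}\Bigr).
\]
These matrices are unreduced Hessenberg, so they are semisimple exactly when their eigenvalues are distinct. Let $\mathfrak m_n$ and $\mathfrak m_n'$ be the smallest moduli of the critical values of $\prod_{j=0}^{n-1}(\sigma-j)$ and $\prod_{j=1}^n(\sigma^2-j^2)$. We obtain the following values.

\begin{center}
\renewcommand{\arraystretch}{2.4}
\begin{tabular}{|c|c|}
\hline
\textbf{Type} & $R(\g)$\\ \hline
$A_{n-1}$, and $C_{n/2}$ for $n$ even & $\dfrac{2^n\,\mathfrak m_n}{(n-1)!}\sqrt{\dfrac6{n(n^2-1)}}$\\ \hline
$B_n$, $D_{n+1}$, and $G_2$ for $n=3$ & $\dfrac{2^{2n-1}\,\mathfrak m'_n}{(2n)!}\sqrt{\dfrac6{(n+1)(2n+1)}}$\\ \hline
\end{tabular}
\end{center}

The rank two constants in the introduction come from $\mathfrak m_3=2/(3\sqrt3)$, $\mathfrak m_4=9/16$ and $\mathfrak m'_3=400/27$.

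\end{document}
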